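\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}

\title[Random product sets: a short proof]
{A short proof of the criterion for maximal random product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random subset of $\{1,\dots,N\}$ containing each integer
independently with probability $\alpha$, where $N\alpha\to+\infty$.
Mastrostefano showed that $|AA|\sim|A|^2/2$ with probability $1-o(1)$ exactly when
\[
\frac{\log(\alpha^2(\log N)^{\log4-1})}{\sqrt{\log\log N}}\longrightarrow-\infty .
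\]
We give a short proof, whose only arithmetic inputs are Chebyshev's upper bound
and the Erd\H{o}s--Kac theorem. Both implications are read off from one formula
for the mean of $|AA|$, which also describes the transition from maximal to
negligible size.
\end{abstract}

\maketitle

\section{Introduction}

Write $[N]:=\{1,\dots,N\}$ and let $\alpha=\alpha(N)\in[0,1)$. We say that $A$ is
a random set in $B(N,\alpha)$ if the events $a\in A$, for $a\in[N]$, are
independent and each has probability $\alpha$. For non-negative random variables
$X,Y$ depending on $N$, the statement that $X\sim Y$ with probability $1-o(1)$
means that $\Prob(|X-Y|>\delta Y)\to0$ for each fixed $\delta>0$.

The product set $AA:=\{ab:a,b\in A\}$ has at most $Z$ elements, and it is natural
to compare $Z$ with $\mu$, where
\[
Z:=\frac{|A|^2+|A|}{2},\qquad \mu:=\frac{N^2\alpha^2}{2}.
\]
Indeed $\E[Z]=\binom N2\alpha^2+N\alpha$, while $|A|$ has mean $N\alpha$ and
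variance at most $N\alpha$. So if $N\alpha\to+\infty$, then
\begin{equation}\label{basic}
\E[Z]\sim\mu,\qquad\text{and}\qquad
Z\sim|A|^2/2\sim\mu\ \text{ with probability }1-o(1).
\end{equation}

Very sparse sets attain the bound $Z$ exactly. The following crude statement
(compare \cite[Proposition 1.1]{M}) is proved in Section~\ref{sec:intro}.

\begin{prop}\label{sparse}
If $\alpha\le N^{-4/5}$, then $|AA|=Z$ with probability $1-o(1)$.
\end{prop}

For denser sets one asks only for asymptotic equality. Cilleruelo, Ramana and
Ramar\'e \cite[Theorem 1.2]{CRR} obtained the first result of this kind, which
Sanna \cite{Sa} extended to products of several sets.

\begin{prop}\label{crr}
If $N\alpha\to+\infty$ and $\alpha=o((\log N)^{-1/2})$, then $|AA|\sim|A|^2/2$
with probability $1-o(1)$.
\end{prop}

Some restriction on $\alpha$ is needed, since Erd\H{o}s \cite{E} proved that the
multiplication table $[N][N]$ has only $o(N^2)$ distinct entries. Ford \cite{F1}
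found the order of magnitude of their number, and in \cite{F2} he built sets with
$|AA|\sim|A|^2/2$ that are nearly as large as this order of magnitude allows.
Those sets have a special arithmetic structure, so one is left to ask:

\smallskip
\emph{How dense can a random set be if its product set is asymptotically maximal?}
\smallskip

Mastrostefano \cite[Theorem 1.5]{M} gave the complete answer, and our purpose is
to prove it more simply. Put
\[
\theta:=\frac{\log(\alpha^2(\log N)^{\log4-1})}{\sqrt{\log\log N}},
\]
with $\theta=-\infty$ if $\alpha=0$.

\begin{thm}[Mastrostefano]\label{main}
Let $A$ be a random set in $B(N,\alpha)$, with $N\alpha\to+\infty$. Then
$|AA|\sim|A|^2/2$ with probability $1-o(1)$ if and only if $\theta\to-\infty$.

With $Z$ in place of $|A|^2/2$, the equivalence holds for arbitrary
$\alpha=\alpha(N)\in[0,1)$.
\end{thm}

The hypothesis $N\alpha\to+\infty$ is a standing assumption in \cite{M}. It cannot
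be dropped from the first assertion: if $\alpha=1/N$, then $|AA|=|A|=1$ with
probability tending to $1/e$.

We deduce Theorem~\ref{main} from the following formula, which we have not seen
elsewhere. Here $\Phi$ is the standard normal distribution function.

\begin{thm}\label{mean}
If $N\alpha\to+\infty$, then
\[
\E[|AA|]=(\Phi(u)+o(1))\,\mu,\qquad\text{where}\quad
u:=-\frac{\theta}{\sqrt2\,\log2}.
\]
\end{thm}

\begin{rmk}
The proof in \cite{M} studies the mean of $Z-|AA|$ through an explicit formula
and its Taylor expansion, and chooses a different window for the number of prime
factors in each direction. We estimate $|AA|$ itself, and cut the integers at one
level that depends on $\alpha$. Below that level inclusion--exclusion applies.
Above it there are too few integers to matter, whatever $A$ is. This removes the
reduction to $\alpha\to0$ through Ford's theorem, the general mean value theorems
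for multiplicative functions, and the quantitative form of the Erd\H{o}s--Kac
theorem. The one substantial estimate, Lemma~\ref{energy}, reduces to the sum
$\sum_i 1/(i(J-i))$.

Several ideas are borrowed. Sorting products by their number of prime factors
goes back to Erd\H{o}s \cite{E}, and computing $\E[|AA|]$ one integer at a time
comes from \cite{CRR}. The use of the Erd\H{o}s--Kac theorem, the weights
$2^{\pm\Omega(n)}$ and the bound of Lemma~\ref{energy} are due to Mastrostefano
\cite[Sections 5 and 6]{M}. Our proof of that bound adapts the dyadic
factorization in Ford's \cite[Lemma 3.2]{F2}; see \cite{SX,XZ} for related
estimates. No result of these papers is assumed below.
\end{rmk}

\section{Notations and preliminaries}

\subsection{Notations}
We assume that $N$ is large and put $L:=\log\log N$. Implied constants are
absolute. Limits are taken as $N\to+\infty$, and all arguments remain valid if $N$
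runs through an infinite subset of the integers. The letter $p$ denotes a prime.

As usual, $\tau(n)$ counts the divisors of $n$, and $\Omega(n)$ and $\omega(n)$
count its prime factors with and without multiplicity. We use the elementary bounds
\begin{equation}\label{tau}
2^{\omega(n)}\le\tau(n)\le2^{\Omega(n)},\qquad
\sum_{n\le x}\tau(n)\le x(1+\log x).
\end{equation}
Finally, we set
\[
f(n):=2^{-\Omega(n)},\qquad r(n):=\#\{(a,b)\in[N]^2: a<b,\ ab=n\}.
\]
The function $f$ is completely multiplicative.

\subsection{Preliminaries}
We quote two classical results, both of which can be found in \cite{T}. The first
is Chebyshev's bound $\psi(x):=\sum_{d\le x}\Lambda(d)\ll x$, where $\Lambda$ is von
Mangoldt's function. The second is the Erd\H{o}s--Kac theorem \cite{EK}: if $a$ is
uniformly distributed on $[N]$, then $(\omega(a)-L)/\sqrt L$ converges in
distribution to a standard normal variable.

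The next estimate is well known. Its usual proof (see
\cite[ch.~III, Theorem 3.5]{T}) becomes very short for our function $f$.

\begin{lem}\label{half}
For $x\ge2$ we have $F(x):=\sum_{n\le x}f(n)\ll x/\sqrt{\log x}$.
\end{lem}

\begin{proof}
Let $S:=\sum_{m\le x}f(m)/m$. As $\tau(n)f(n)\le1$, we have
$S^2\le\sum_{n\le x^2}1/n\ll\log x$. Writing
$\log x=\log(x/n)+\sum_{md=n}\Lambda(d)$ and using $f(md)\le f(m)$, we get
\[
F(x)\log x\le\sum_{m\le x}f(m)\Big(\log\frac xm+\psi\Big(\frac xm\Big)\Big)
\ll xS\ll x\sqrt{\log x}.\qedhere
\]
\end{proof}

We need the Erd\H{o}s--Kac theorem for a product of two random integers.

\begin{lem}\label{clt}
Let $g$ be $\omega$ or $\Omega$. Uniformly for real $v$,
\[
\sum_{n:\ g(n)\le2L+v\sqrt{2L}}r(n)=(\Phi(v)+o(1))\frac{N^2}{2}.
\]
\end{lem}

\begin{proof}
Let $a,b$ be independent and uniform on $[N]$. By the Erd\H{o}s--Kac theorem,
$(\omega(a)+\omega(b)-2L)/\sqrt{2L}$ is asymptotically standard normal. Now
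$\omega(ab)\le\omega(a)+\omega(b)\le\Omega(ab)$, and
\[
\E[\Omega(ab)-\omega(ab)]=\sum_p\sum_{j\ge2}\Prob(p^j\mid ab)
\le\sum_p\sum_{j\ge2}\frac{j+1}{p^j}\ll1,
\]
because $p^j\mid ab$ forces $p^i\mid a$ and $p^{j-i}\mid b$ for some $0\le i\le j$.
Hence $(g(ab)-2L)/\sqrt{2L}$ is also asymptotically standard normal. Its
distribution function converges uniformly, since $\Phi$ is continuous. The $N$
pairs with $a=b$ are negligible, and half of the others have $a<b$.
\end{proof}

The last lemma reduces the problem to a first moment.

\begin{lem}\label{reduce}
Let $N\alpha\to+\infty$. Then $|AA|\sim|A|^2/2$ with probability $1-o(1)$ if and
only if $\E[|AA|]\ge(1-o(1))\mu$.
\end{lem}

\begin{proof}
By \eqref{basic}, the first statement says that $|AA|/\mu\to1$ in probability. If
this holds, then for each fixed $0<\delta<1$
\[
\E[|AA|]\ge(1-\delta)\mu\,\Prob\big(|AA|\ge(1-\delta)\mu\big)=(1-\delta-o(1))\mu,
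\]
which gives the second statement. Conversely, the second statement and
\eqref{basic} show that the non-negative variable $(Z-|AA|)/\mu$ has mean $o(1)$.
It therefore tends to $0$ in probability, while $Z/\mu$ tends to $1$.
\end{proof}

\section{Proof of the introductory results}\label{sec:intro}

\begin{proof}[Proof of Proposition \ref{sparse}]
If $|AA|<Z$, then $A$ contains four distinct integers with $ab=cd$, or three
distinct integers with $a^2=cd$. In both cases $d$ is determined by the other
variables. So $\Prob(|AA|<Z)\le\alpha^4N^3+\alpha^3N^2\le2N^{-1/5}$.
\end{proof}

It follows that the second assertion of Theorem~\ref{main} is a consequence of the
first. Along those $N$ with $\alpha\le N^{-4/5}$, both sides of the equivalence are
true. Along the other $N$ we have $N\alpha\to+\infty$, so \eqref{basic} lets us
replace $Z$ by $|A|^2/2$. Proposition~\ref{crr} is also a special case of
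Theorem~\ref{main}, as $\log4-1<1$.

From here on we assume that $N\alpha\to+\infty$.

\section{Outline of the proof of Theorem \ref{main}}

\subsection{The set up}
Define the level $k$ and the margin $s$ by
\begin{equation}\label{level}
2^k:=\frac{\log N}{\alpha^2},\qquad s:=L^{1/4}.
\end{equation}
Taking logarithms gives $k=2L-\theta\sqrt L/\log2=2L+u\sqrt{2L}$. Since
$s=o(\sqrt L)$ and $\Phi$ is uniformly continuous, Lemma~\ref{clt} yields
\begin{align}
\alpha^2\sum_{n:\ \Omega(n)\le k-s}r(n)&=(\Phi(u)+o(1))\mu,\label{below}\\
\alpha^2\sum_{n:\ \omega(n)\le k+s}r(n)&=(\Phi(u)+o(1))\mu.\label{above}
\end{align}
We shall show that, up to errors $o(\mu)$, the mean of $|AA|$ is at least the first
of these quantities (Section~\ref{sec:suff}) and at most the second
(Section~\ref{sec:nec}).

\subsection{Heuristics for the level $k$}
This paragraph is only motivation. An integer of size about $N^2$ with $j$ prime
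factors has roughly $2^j$ divisors, spread over roughly $\log N$ dyadic ranges.
Only a bounded number of these ranges give factorizations within $[N]$. We thus
expect about $\alpha^22^j/\log N=2^{j-k}$ factorizations within $A$. So $AA$ should
keep nearly all products with fewer than $k$ prime factors, while the other
products should collapse onto a negligible set.

\section{The sufficient condition}\label{sec:suff}

We first bound a weighted multiplicative energy.

\begin{lem}\label{energy}
We have $\sum_n r(n)^2f(n)\ll N^2L/\log N$.
\end{lem}

\begin{proof}
The sum is at most the total of $f(ab)$ over the solutions of $ab=cd$ in $[N]$.
Taking $x=\gcd(a,c)$, each solution can be written as
\[
a=xy,\qquad b=wz,\qquad c=xz,\qquad d=wy,
\]
and its weight is then $f(x)f(w)f(y)f(z)$. The product $\max(x,w)\max(y,z)$ is one
of $a,b,c,d$, so it is at most $N$.

Let $J$ be the integer with $2N<2^J\le4N$, and define $i\ge1$ by
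$2^{i-1}\le\max(x,w)<2^i$. Then $\max(y,z)\le N/2^{i-1}<2^{J-i}$, and in particular
$i<J$. For given $i$ we let $x,w\le2^i$ and $y,z\le2^{J-i}$ vary freely. By
Lemma~\ref{half}, the total weight is at most
\[
\sum_{i=1}^{J-1}F(2^i)^2F(2^{J-i})^2\ll\sum_{i=1}^{J-1}\frac{4^J}{i(J-i)}
=\frac{2\cdot4^J}{J}\sum_{i=1}^{J-1}\frac1i\ll\frac{N^2L}{\log N}.\qedhere
\]
\end{proof}

The $r(n)$ pairs $a<b$ with product $n$ are pairwise disjoint. Each lies in $A$ with
probability $\alpha^2$, and any two do so with probability $\alpha^4$. By
inclusion--exclusion,
\[
\Prob(n\in AA)\ge\alpha^2r(n)-\alpha^4r(n)^2.
\]
We sum this over the $n$ with $\Omega(n)\le k-s$. For these $1\le2^{k-s}f(n)$, so
\[
\E[|AA|]\ge\alpha^2\sum_{n:\ \Omega(n)\le k-s}r(n)
-\alpha^42^{k-s}\sum_n r(n)^2f(n).
\]
By \eqref{level} and Lemma~\ref{energy}, the last term is $O(\mu L2^{-s})=o(\mu)$.
Hence \eqref{below} gives
\begin{equation}\label{lower}
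\E[|AA|]\ge(\Phi(u)-o(1))\mu.
\end{equation}
If $\theta\to-\infty$, then $\Phi(u)\to1$, and Lemma~\ref{reduce} shows that
$|AA|\sim|A|^2/2$ with probability $1-o(1)$.

\section{The necessary condition}\label{sec:nec}

By \eqref{tau} and \eqref{level},
\[
\#\{n\le N^2:\omega(n)>k+s\}\le2^{-k-s}\sum_{n\le N^2}\tau(n)\ll\mu2^{-s}=o(\mu).
\]
So these integers contribute $o(\mu)$ to $|AA|$, for every $A\subset[N]$. Any other
element of $AA$ is either one of the $|A|$ squares $a^2$ with $a\in A$, or a product
$ab$ with $a<b$ in $A$ and $\omega(ab)\le k+s$. Taking means, and using
\eqref{above} and $N\alpha=o(\mu)$, we find
\begin{equation}\label{upper}
\E[|AA|]\le o(\mu)+N\alpha+\alpha^2\sum_{n:\ \omega(n)\le k+s}r(n)
=(\Phi(u)+o(1))\mu.
\end{equation}
If $|AA|\sim|A|^2/2$ with probability $1-o(1)$, then Lemma~\ref{reduce} and
\eqref{upper} force $\Phi(u)\to1$. This means that $u\to+\infty$, that is,
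$\theta\to-\infty$. Theorem~\ref{main} is proved, and \eqref{lower} and
\eqref{upper} together give Theorem~\ref{mean}.\qed

\begin{rmk}
Although it is not needed above, Theorem~\ref{mean} also holds in probability.
Changing whether one integer belongs to $A$ changes $|AA|$ by at most $|A|+1$. The
Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance by half the sum,
over all coordinates, of the mean square change caused by resampling that
coordinate. Here it gives
\[
\operatorname{Var}(|AA|)\le N\alpha\,\E[(|A|+1)^2]\ll(N\alpha)^3=o(\mu^2).
\]
Consequently, if $\theta\to t\in\mathbb R$, then
$|AA|\sim\Phi\big(-t/(\sqrt2\log2)\big)\,|A|^2/2$ with probability $1-o(1)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart,
\emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{CRR} J.~Cilleruelo, D.~S.~Ramana and O.~Ramar\'e,
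\emph{Quotient and product sets of thin subsets of the positive integers},
Proc. Steklov Inst. Math. \textbf{296} (2017), 52--64.

\bibitem{E} P.~Erd\H{o}s, \emph{Some remarks on number theory},
Riveon Lematematika \textbf{9} (1955), 45--48.

\bibitem{EK} P.~Erd\H{o}s and M.~Kac,
\emph{The Gaussian law of errors in the theory of additive number theoretic
functions}, Amer. J. Math. \textbf{62} (1940), 738--742.

\bibitem{F1} K.~Ford,
\emph{The distribution of integers with a divisor in a given interval},
Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{F2} K.~Ford, \emph{Extremal properties of product sets},
Proc. Steklov Inst. Math. \textbf{303} (2018), 220--226; arXiv:1803.10307.

\bibitem{M} D.~Mastrostefano, \emph{On maximal product sets of random sets},
J. Number Theory \textbf{224} (2021), 13--40. Numbering follows arXiv:2005.04663.

\bibitem{Sa} C.~Sanna, \emph{A note on product sets of random sets},
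Acta Math. Hungar. \textbf{162} (2020), 76--83.

\bibitem{SX} K.~Soundararajan and M.~W.~Xu,
\emph{Central limit theorems for random multiplicative functions},
arXiv:2212.06098.

\bibitem{T} G.~Tenenbaum,
\emph{Introduction to analytic and probabilistic number theory}, 3rd ed.,
Graduate Studies in Mathematics 163, American Mathematical Society, 2015.

\bibitem{XZ} M.~W.~Xu and Y.~Zhou,
\emph{On product sets of arithmetic progressions},
Discrete Analysis 2023:10, 31 pp.

\end{thebibliography}

\end{document}
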